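\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,times,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathsf{F}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\title[Splitting and merging via elimination orders]{A short proof of the splitting and merging theorem for MAT-labeled graphs, vines, and single-peaked domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
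In recent work (arXiv:2605.20629), Tran, Tran and Tsujie proved that two axioms on splitting and merging determine a combinatorial species up to a unique isomorphism.
We give a shorter proof. A structure is determined by the set of orders in which its labels can be split off, and the sets that occur do not depend on the species. The isomorphism matches structures with equal sets.

We also show that these sets are exactly the maximal Arrow's single-peaked domains, and we check the axioms for MAT-labeled complete graphs and regular vines from the definitions. The correspondences between the three families thereby receive a self-contained proof, which needs neither free arrangements nor Slinko's structure theorem.
\end{abstract}

\maketitle
\tableofcontents

%****************************************************************
\section{Introduction}

\subsection{Background}

Three families of objects, coming from hyperplane arrangements, probability and social choice, were shown in \cite{TTT26} to obey one recursion. We begin with their definitions. Throughout, $A$ is a finite set with $n$ elements, and $A-a$ stands for $A\setminus\{a\}$.

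\begin{definition}[MAT-labeled complete graphs \cite{TT23}]
Let $\lambda$ assign a positive integer to each edge of the complete graph on $A$. For an edge $e=ab$, put
\[
C_e\coloneqq\{a,b\}\cup\{c\in A-a-b\mid \lambda(ac),\lambda(bc)<\lambda(ab)\}.
\]
We call $\lambda$ an \textbf{MAT-labeling} on $A$ if:
\begin{enumerate}
\item[(M1)] for no $k$ is there a cycle with one edge of label at most $k$ and all other edges of label $k$;
\item[(M2)] $|C_e|=\lambda(e)+1$ for every edge $e$.
\end{enumerate}
\end{definition}

Regular vines are due to Bedford and Cooke \cite{BC02}. Like \cite{TTT26}, we work with their poset form.

\begin{definition}[Regular vines \cite{TTT24}]
Let $\V$ be a family of nonempty subsets of $A$, ordered by inclusion, and let $\V(i)$ consist of its members of size $i$. We call $\V$ a \textbf{regular vine} on $A$ if:
\begin{enumerate}
\item[(V1)] every maximal chain has $n$ members, hence one of each size $1,\dots,n$;
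\item[(V2)] every member of size at least $2$ covers exactly two members;
\item[(V3)] two members of size at least $2$ with a common upper cover have a common lower cover;
\item[(V4)] $\V$ contains all singletons, and for $1\le i<n$ the graph $T_i$ on $\V(i)$, in which each member of $\V(i+1)$ joins its two lower covers, is a tree.
\end{enumerate}
\end{definition}

We write a linear order on $A$ as a word, from best to worst. For a set $\D$ of such words and $S\subseteq A$, the restriction $\D_S$ is obtained by erasing the letters outside $S$.

\begin{definition}[Arrow's single-peaked domains \cite{A63}]
A set $\D$ of linear orders on $A$ is an \textbf{Arrow's single-peaked domain (ASPD)} if every triple $T\subseteq A$ has an element that ends no word of $\D_T$. It is \textbf{maximal} if no other ASPD on $A$ contains it.
\end{definition}

\begin{example}
On $A=\{1,\dots,n\}$, the map $\lambda(ij)=|i-j|$ is an MAT-labeling, and the intervals form a regular vine. The orders in which every prefix fills an interval form a maximal ASPD.
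\end{example}

The first two families were identified in \cite{TTT24}. That proof rests on properties of MAT-labelings which \cite{TT23} derives from the multiple addition theorem for free arrangements \cite{ABCHT16}. The recursive structure of maximal ASPDs was found by Slinko \cite{Slinko19}. Further descriptions were given by Liversidge \cite{Liver20}, Karpov--Slinko \cite{KS23} and Karpov \cite{Karpov25}.

\subsection{Main results}

The main theorem of Tran--Tran--Tsujie \cite[Theorem~3.7]{TTT26} concerns species in which every structure splits into two structures, each with one label fewer. It says that two such species $\F$ and $\GG$ satisfying the \emph{proximity} and \emph{mergeability} axioms are uniquely isomorphic. We reprove it in full as Theorem~\ref{thm:main}.

The proof in \cite{TTT26}, the only earlier one we know, builds a map $\F\to\GG$ recursively. It checks at each stage that the images of two halves can be merged, proves naturality with a cube diagram, and repeats the construction to obtain the inverse. We instead look at one species at a time. To a structure $\ell$ we attach the set $W(\ell)$ of its \emph{elimination orders}. An induction of a few lines shows that $W$ is injective and that its image does not depend on the species (Lemma~\ref{lem:key}). The isomorphism is then
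\[
\eta=W_{\GG}^{-1}\circ W_{\F},
\]
and all of its properties can be read from this formula. The proof is in Section~\ref{subsec:proof} and uses nothing from Section~\ref{sec:prelim}.

Identifying a state with the set of words readable from it is the classical method for proving that a minimal automaton is unique \cite{Nerode58,Brz64}. Special cases of $W$ are also known. They are the sampling orders of vines \cite{CKW15} and the MAT-perfect elimination orderings \cite{TT23}, which appear in \cite[Section~4]{TTT26} after the main theorem has been proved. Here we define $W$ from the axioms alone and use it to prove that theorem.

\subsection{Applications}

To apply the theorem one has to verify the axioms, and this is where \cite{TTT26} draws on \cite{TT23,TTT24,Slinko19}. We prove everything that is needed.

For MAT-labelings, a direct chordality argument (Lemma~\ref{lem:chordal}) replaces the theory of free arrangements. For vines, the verification is short because (V4) is redundant (Lemma~\ref{lem:V4}). For ASPDs, no splitting or merging lemma is required: the sets $W(\ell)$ are precisely the maximal ASPDs (Theorem~\ref{thm:ASPD}), and Slinko's recursion follows. The six explicit maps of \cite[Section~4]{TTT26} then come without further inductions (Theorem~\ref{thm:explicit}). We do not revisit the enumeration formulas or the results in \cite[Sections~5 and~6]{TTT26}.

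%****************************************************************
\section{Preliminaries}\label{sec:prelim}

This section serves only to apply the main theorem to the three families. Citations in the headings of lemmas credit the statements; the proofs do not use them.

\subsection{MAT-labeled graphs}

Let $\lambda$ be an MAT-labeling on $A$. By (M1), the largest label on a triangle occurs only once. Hence
\begin{equation}\label{eq:weak}
c\in C_{ab}\quad\text{whenever}\quad\lambda(ac),\lambda(bc)\le\lambda(ab).
\end{equation}
In particular, if $e$ has the largest label among the edges inside $S\subseteq A$, then
\begin{equation}\label{eq:top}
S\subseteq C_e,\quad\text{and so}\quad |S|\le\lambda(e)+1.
\end{equation}
A graph is \textbf{chordal} if it has no induced cycle of length at least $4$.

\begin{lemma}[cf.~\cite{TTT24}]\label{lem:chordal}
Every edge inside $C_e$ other than $e$ has label less than $\lambda(e)$.
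\end{lemma}

\begin{proof}
Insert the edges one at a time, in nondecreasing order of label. We claim that the graph stays chordal. If not, let $ab$ be the first edge that destroys chordality, let $k$ be its label, and let $H$ be the graph just before its insertion. Then $H$ has an induced path $P$ from $a$ to $b$ with at least three edges. The $k-1$ vertices of $Q\coloneqq C_{ab}-a-b$ are adjacent in $H$ to both $a$ and $b$, so they lie off $P$. Since $H$ has no induced $4$-cycle, $Q$ is a clique. Moreover, each $c\in Q$ is adjacent to all of $P$, since a gap between consecutive neighbors of $c$ on $P$ would give an induced cycle of length at least $4$.

Let $f$ be an edge inside $Q\cup P$ that meets $Q$. Then $\lambda(f)<k$. This is clear if $f$ contains $a$ or $b$. Otherwise the endpoints of $f$ have at least $k$ common neighbors in $H$: at least $(k-2)+2$ if one endpoint is on $P$, and at least $(k-3)+4$ if both are in $Q$. By \eqref{eq:weak} and (M2), the label $k$ allows only $k-1$.

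For each edge $uv$ of $P$, the clique $Q\cup\{u,v\}$ of $H$ has $k+1$ vertices, so by \eqref{eq:top} it contains an edge of label $k$. This edge must be $uv$. Thus $P$ and $ab$ violate (M1), and the claim follows.

Now let $e=ab$ be any edge. If two vertices $c,d\in C_e-a-b$ had $\lambda(cd)\ge\lambda(e)$, then $a,c,b,d$ would form an induced cycle in the graph of edges with label less than $\lambda(e)$. The remaining edges are covered by the definition of $C_e$.
\end{proof}

Call $S\subseteq A$ \textbf{closed} if $C_e\subseteq S$ for every edge $e$ inside $S$. By (M2), this holds exactly when $\lambda$ restricts to an MAT-labeling on $S$. For $n\ge2$, \eqref{eq:top} and Lemma~\ref{lem:chordal} show that the largest label is $n-1$, that a single edge $ab$ carries it, and that $C_{ab}=A$. We call $a$ and $b$ the \textbf{ends} of $\lambda$.

\begin{lemma}[Splitting MAT-labelings, cf.~\cite{TT23}]\label{lem:MATsplit}
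If $a,b$ are the ends of $\lambda$, then its restrictions to $A-a$ and $A-b$ are MAT-labelings. For $n\ge3$, the first has $b$ as an end and the second has $a$ as an end.
\end{lemma}

\begin{proof}
We show by induction on $k$ that $C_e-u$, $C_e-v$ and $C_e$ are closed for every edge $e=uv$ of label $k$. This is clear for $k=1$. For $k\ge2$, the set $C_e-u$ has $k$ elements, and its edges have labels less than $k$ by Lemma~\ref{lem:chordal}. By \eqref{eq:top} it equals $C_f$, where $f$ is its edge of largest label, so it is closed. The same holds for $C_e-v$. Every edge inside $C_e$ other than $e$ lies in one of these two sets, so $C_e$ is closed.

Taking $e=ab$ gives the first assertion. For $n\ge3$, write $A-a=C_f$ as above. Since $b\in C_f$ and $A-b$ is closed, $f$ contains $b$. The other case is symmetric.
\end{proof}

\begin{lemma}[Merging MAT-labelings, cf.~\cite{TT23}]\label{lem:MATmerge}
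Let $n\ge3$. Let $\lambda_1$ be an MAT-labeling on $A-a$ with $b$ as an end, and $\lambda_2$ one on $A-b$ with $a$ as an end. If they agree on $A-a-b$, then their common extension $\lambda$ with $\lambda(ab)=n-1$ is an MAT-labeling.
\end{lemma}

\begin{proof}
All other labels are at most $n-2$, so $C_{ab}=A$. In a triangle through $a$, the largest label occurs only once, and on an edge at $a$. This is clear if the triangle contains $b$, and otherwise it holds because $A-a-b$ is closed for $\lambda_2$. Hence $a\notin C_e$ for every edge $e$ inside $A-a$, and the edges at $a$ have distinct labels. The same holds for $b$, and (M2) follows.

A cycle violating (M1) must pass through both $a$ and $b$. Its two edges at $a$ have different labels, so the exceptional edge contains $a$. Likewise it contains $b$. But the label of $ab$ exceeds all others, a contradiction.
\end{proof}

\begin{remark}\label{rem:simplicial}
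A vertex $a$ is \textbf{MAT-simplicial} \cite{TT23} if its edges have labels $1,\dots,n-1$ and $\lambda(uv)<\max\{\lambda(au),\lambda(av)\}$ for all edges $uv$ inside $A-a$. For $n\ge2$, these vertices are exactly the ends. Indeed, the first condition puts $a$ on the edge of label $n-1$. Conversely, if $a$ is an end, then $A-a$ is closed. By \eqref{eq:weak} this gives the second condition, so the labels at $a$ are distinct and the first condition holds too.
\end{remark}

\subsection{Regular vines}

\begin{lemma}\label{lem:V4}
Conditions \textup{(V1)--(V3)} imply \textup{(V4)}.
\end{lemma}

\begin{proof}
We have $A\in\V$, and each member of size at least $2$ is the union of its lower covers. So all singletons belong to $\V$. Let $T_n$ be the graph with the single vertex $A$, and suppose that $T_{i+1}$ is connected. Its vertices are the edges of $T_i$, and adjacent ones share an endpoint by (V3). As $T_i$ has no isolated vertex by (V1), it is connected too. Thus $|\V(i)|\le|\V(i+1)|+1$ for all $i<n$. Since $|\V(1)|=n$ and $|\V(n)|=1$, equality holds throughout, and each $T_i$ is a tree.
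\end{proof}

For $n\ge2$, the top member of a regular vine $\V$ covers two sets $A-a$ and $A-b$. We call $a$ and $b$ the \textbf{ends} of $\V$ and put $\V^a\coloneqq\{S\in\V\mid a\notin S\}$.

\begin{lemma}[Splitting and merging vines, cf.~\cite{CKW15,TTT24}]\label{lem:vine}
Let $n\ge3$.
\begin{enumerate}[(1)]
\item If $\V$ has ends $a,b$, then $\V=\V^a\cup\V^b\cup\{A\}$. Here $\V^a$ is a regular vine on $A-a$ with $b$ as an end, and $\V^b$ is a regular vine on $A-b$ with $a$ as an end.
\item Let $\V_1$ be a regular vine on $A-a$ with $b$ as an end, and $\V_2$ one on $A-b$ with $a$ as an end. If $\V_1^b=\V_2^a$, then $\V\coloneqq\V_1\cup\V_2\cup\{A\}$ is a regular vine with ends $a,b$, and $\V^a=\V_1$, $\V^b=\V_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:V4}, only (V1)--(V3) need checking.

(1) These conditions pass to principal ideals, and every member other than $A$ lies below $A-a$ or $A-b$. By (V3), these two sets cover $A-a-b$.

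(2) The hypothesis gives $\V^a=\V_1$ and $\V^b=\V_2$. So $A$ covers exactly $A-a$ and $A-b$, whose principal ideals are $\V_1$ and $\V_2$. Since both sets cover $A-a-b$, conditions (V1)--(V3) hold.
\end{proof}

\subsection{Arrow's single-peaked domains}

An \textbf{initial set} of a word is the set of letters in a nonempty prefix. The next proof shows that a bottom alternative is a nest point of the family of initial sets. Nest points are a standard tool for totally balanced hypergraphs \cite{BK80}; see also \cite{Anstee80,Karpov25} for the related matrices with no triangles.

\begin{lemma}\label{lem:nest}
Let $\D$ be an ASPD in which some word ends with $a$. Choose $\omega\in\D$ in which $a$ stands as early as possible. Then for every word $uav\in\D$, the word $v$ is a suffix of $\omega$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be initial sets of words of $\D$, both containing $a$. If there were $s\in S\setminus S'$ and $s'\in S'\setminus S$, then each of $a,s,s'$ would end a word of $\D_{\{a,s,s'\}}$. So $S$ and $S'$ are nested, and they are equal if they have the same size. The initial sets of $uav$ and of $\omega$ of sizes $|u|+1,\dots,n$ all contain $a$. Hence the two words agree after position $|u|+1$.
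\end{proof}

%****************************************************************
\section{Axiomatic characterization from elimination orders}

\subsection{The axioms}

A \textbf{species} $\F$ assigns to each finite set $A$ a finite set $\F[A]$ of structures, and to each bijection $h\colon A\to B$ a relabeling map $\F[h]\colon\F[A]\to\F[B]$, functorially. As in \cite{TTT26}, we always assume that $\F[A]=A$ for $|A|\le1$ and that $\F[A]\cap\F[B]=\varnothing$ for $A\ne B$.

\begin{definition}[{\cite[Definitions 3.1 and 3.2]{TTT26}}]
For $n\le1$, let $\Sp^{\F}[A]\coloneqq A$. For $n\ge2$, let $\Sp^{\F}[A]$ be the set of pairs
\begin{equation}\label{eq:pair}
\{x,y\}\quad\text{with}\quad x\in\F[A-a],\quad y\in\F[A-b],\quad a,b\in A,\ a\ne b.
\end{equation}
A bijection acts on a pair by relabeling both members. A \textbf{splitting} is a natural transformation $\sigma\colon\F\to\Sp^{\F}$. Call the pair \eqref{eq:pair} \textbf{compatible} if $|\sigma(x)\symdiff\sigma(y)|=2$; for $n=2$ this is understood to hold always. The two axioms, imposed for $n\ge2$, are:
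\begin{enumerate}[(1)]
\item (\textbf{Proximity}) $\sigma(\ell)$ is compatible for every $\ell\in\F[A]$.
\item (\textbf{Mergeability}) Every compatible pair is $\sigma(\ell)$ for exactly one $\ell\in\F[A]$, its \textbf{merging}.
\end{enumerate}
A family of maps $\eta_A\colon\F[A]\to\GG[A]$ \textbf{commutes with the splittings} if $\sigma^{\F}(\ell)=\{x,y\}$ implies $\sigma^{\GG}(\eta(\ell))=\{\eta(x),\eta(y)\}$.
\end{definition}

If $\sigma(\ell)$ is the pair \eqref{eq:pair}, we call $a$ and $b$ the \textbf{ends} of $\ell$ and write $\partial_a\ell\coloneqq x$ and $\partial_b\ell\coloneqq y$. The structure on $\{a\}$ has the single end $a$, and $\partial_a$ sends it to a formal symbol $*$. In this notation,
\begin{equation}\label{eq:compatible}
\text{the pair \eqref{eq:pair} is compatible}\iff\partial_bx\text{ and }\partial_ay\text{ are defined and equal}.
\end{equation}
For $n=2$, both sides hold. For $n\ge3$, compatibility means that $\sigma(x)$ and $\sigma(y)$ have exactly one common member. A common member lies in $\F[A-a-b]$, where the only candidates are $\partial_bx$ and $\partial_ay$.

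\begin{example}\label{ex:GV}
Let $\mathscr G$ and $\mathscr V$ be the species of MAT-labelings and of regular vines, with the above convention for $n\le1$. Split a structure by restricting it to $A-a$ and $A-b$, where $a,b$ are its ends in the sense of Section~\ref{sec:prelim}. These are the splittings used in \cite{TTT26} (see Remark~\ref{rem:simplicial}). For $n=2$ there is one structure and one pair, so the axioms hold. For $n\ge3$, they hold for $\mathscr V$ by Lemma~\ref{lem:vine}. They hold for $\mathscr G$ by Lemmas~\ref{lem:MATsplit} and~\ref{lem:MATmerge}, the merging being unique because $\lambda(ab)=n-1$ is forced.
\end{example}

\subsection{The main theorem}\label{subsec:proof}

For a set $X$ of words and a letter $a$, put $Xa\coloneqq\{ua\mid u\in X\}$ and $X/a\coloneqq\{u\mid ua\in X\}$.

\begin{definition}[Elimination orders]
Let $W(*)$ consist of the empty word. For a structure $\ell$, put
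\begin{equation}\label{eq:W}
W(\ell)\coloneqq\bigcup_{a\text{ an end of }\ell}W(\partial_a\ell)\,a.
\end{equation}
\end{definition}

Read from right to left, the words of $W(\ell)$ are the orders in which the labels of $\ell$ can be split off. There are $2^{n-1}$ of them, and
\begin{equation}\label{eq:quotient}
W(\ell)/a=
\begin{cases}
W(\partial_a\ell)\ne\varnothing&\text{if $a$ is an end of $\ell$},\\
\varnothing&\text{otherwise}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:key}
If $(\F,\sigma)$ satisfies proximity and mergeability, then $W$ is injective on $\F[A]$, and its image $\mathcal W[A]$ depends only on $A$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\le1$ being clear. By \eqref{eq:quotient}, $W(\ell)$ determines the ends $a,b$ of $\ell$ and the sets $W(\partial_a\ell)$ and $W(\partial_b\ell)$. So it determines $\sigma(\ell)$ by induction, and $\ell$ by the axioms.

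By \eqref{eq:compatible}, \eqref{eq:quotient} and injectivity, the pair \eqref{eq:pair} is compatible if and only if $W(x)/b=W(y)/a\ne\varnothing$. The compatible pairs are exactly the values of $\sigma$, so
\[
\mathcal W[A]=\bigl\{Xa\cup Yb\bigm| a\ne b,\ X\in\mathcal W[A-a],\ Y\in\mathcal W[A-b],\ X/b=Y/a\ne\varnothing\bigr\}.
\]
By induction, the right-hand side does not depend on $(\F,\sigma)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.7]{TTT26}}]\label{thm:main}
Let $(\F,\sigma^{\F})$ and $(\GG,\sigma^{\GG})$ satisfy proximity and mergeability. Then exactly one family of maps $\eta_A\colon\F[A]\to\GG[A]$ commutes with the splittings, and it is a natural isomorphism.
\end{theorem}

\begin{proof}
By \eqref{eq:W}, a family that commutes with the splittings preserves $W$. By Lemma~\ref{lem:key}, exactly one family preserves $W$, namely the family of bijections $\eta=W_{\GG}^{-1}\circ W_{\F}$.

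This family commutes with the splittings. Indeed, by \eqref{eq:quotient}, $\ell$ and $\eta(\ell)$ have the same ends, and for each end $a$ the map $W$ sends both $\eta(\partial_a\ell)$ and $\partial_a\eta(\ell)$ to $W(\ell)/a$.

Since the splittings are natural, relabeling a structure by $h$ applies $h$ to the letters of its elimination orders. Thus $W$ sends both $\eta(\F[h](\ell))$ and $\GG[h](\eta(\ell))$ to $h(W(\ell))$, and $\eta$ is natural.
\end{proof}

%****************************************************************
\section{Explicit form of the correspondences}

\subsection{Elimination orders and maximal ASPDs}

We now identify $\mathcal W[A]$. The proof adds one label along a given word. For domains this construction is due to Liversidge \cite[Section~4]{Liver20} (see also \cite{KS23}), and for lattices it is the doubling of a chain in \cite{AC17}.

\begin{theorem}\label{thm:ASPD}
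Let $(\F,\sigma)$ satisfy proximity and mergeability, and let $n\ge1$. Then the sets $W(\ell)$ with $\ell\in\F[A]$ are exactly the maximal ASPDs on $A$. Moreover, $W(\ell)_{A-a}=W(\partial_a\ell)$ for each end $a$ of $\ell$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $\ell$ have ends $a,b$. Erasing $a$ from the words of $W(\ell)$ that end with $a$ gives $W(\partial_a\ell)$. Any other word is $ub$ with $u\in W(\partial_b\ell)$. By proximity and induction, erasing $a$ from $u$ gives a word $u'$ of $W(\partial_a\partial_b\ell)=W(\partial_b\partial_a\ell)$, so $u'b\in W(\partial_a\ell)$. This proves the last assertion.

It follows that $W(\ell)$ is an ASPD. If a triple $T$ contains both ends, its third element is never last. If $T$ avoids an end $a$, then $W(\ell)_T=W(\partial_a\ell)_T$ and induction applies.

All the sets $W(\ell)$ have the same size, so it remains to show that every nonempty ASPD $\D$ lies in one of them. Choose $a$ and $\omega$ as in Lemma~\ref{lem:nest}, and let $t_1\cdots t_{n-1}$ be $\omega$ with $a$ erased. By induction, $\D_{A-a}\subseteq W(x_{n-1})$ for some $x_{n-1}\in\F[A-a]$. As $t_1\cdots t_{n-1}\in W(x_{n-1})$, we may define $x_{i-1}\coloneqq\partial_{t_i}x_i$ for $i=n-1,\dots,1$. Let $\ell_0$ be the structure on $\{a\}$, and let $\ell_i$ be the merging of $x_i$ and $\ell_{i-1}$, so that
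\[
\partial_a\ell_i=x_i,\qquad\partial_{t_i}\ell_i=\ell_{i-1}.
\]
Each merging exists by \eqref{eq:compatible}, since $\partial_{t_i}x_i=x_{i-1}=\partial_a\ell_{i-1}$.

Take $uav\in\D$ and put $i=|u|$. By Lemma~\ref{lem:nest}, $v=t_{i+1}\cdots t_{n-1}$. From $uv\in W(x_{n-1})$ we get in turn $u\in W(x_i)$, $ua\in W(\ell_i)$ and $uav\in W(\ell_{n-1})$. Hence $\D\subseteq W(\ell_{n-1})$.
\end{proof}

Let $\mathscr D$ be the species of maximal ASPDs. The following corollary contains Slinko's recursion \cite{Slinko19} and \cite[Corollary~3.8]{TTT26}.

\begin{corollary}\label{cor:three}
For $n\ge2$, a maximal ASPD $\D$ has $2^{n-1}$ words and exactly two last letters $a,b$. The splitting $\D\mapsto\{\D_{A-a},\D_{A-b}\}$ satisfies proximity and mergeability. Hence between any two of $\mathscr G,\mathscr V,\mathscr D$ there is a unique natural isomorphism commuting with the splittings, and the isomorphisms onto $\mathscr D$ are given by $W$.
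\end{corollary}

\begin{proof}
Let $\F$ be $\mathscr V$ or $\mathscr G$ (Example~\ref{ex:GV}). By Lemma~\ref{lem:key} and Theorem~\ref{thm:ASPD}, $W\colon\F\to\mathscr D$ is a natural isomorphism that carries $\sigma^{\F}$ to the stated splitting. So $\mathscr D$ inherits the axioms, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{MAT-labelings, regular vines and maximal ASPDs}

An order $a_1\cdots a_n$ is an \textbf{MAT-perfect elimination ordering} of $\lambda$ if each $a_i$ is MAT-simplicial in the restriction of $\lambda$ to $\{a_1,\dots,a_i\}$.

\begin{theorem}[{\cite[Theorems 4.1, 4.4 and 4.6]{TTT26}}]\label{thm:explicit}
Let $\lambda$, $\V$ and $\D$ correspond to one another under Corollary~\ref{cor:three}.
\begin{enumerate}[(1)]
\item $\D$ is the set of MAT-perfect elimination orderings of $\lambda$. It is also the set of orders whose initial sets form a maximal chain of $\V$.
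\item $\V$ is the family of initial sets of words of $\D$. It also consists of the singletons and the sets $C_e$.
\item The least member of $\V$ containing two distinct elements $a,b$ has size $\lambda(ab)+1$. Also, $\lambda(ab)$ is the least $i$ such that $a,b$ occupy positions $i,i+1$, in either order, in a word of $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\D=W(\lambda)=W(\V)$. In view of Remark~\ref{rem:simplicial}, this is (1). The first part of (2) follows, since every member of $\V$ lies on a maximal chain.

Thus the members of $\V$ are the nonempty sets reached from $A$ by repeatedly deleting an end of the restricted labeling. They are closed by Lemma~\ref{lem:MATsplit}. By \eqref{eq:top}, each one that is not a singleton is $C_e$ for its edge $e$ of largest label. Conversely, given an edge $ab$, delete ends outside $\{a,b\}$ as long as possible. We stop at a member with ends $a,b$, which is $C_{ab}$. This proves (2).

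Deleting $a$ and then $b$ from $C_{ab}$, and continuing in any way, gives a word of $\D$ with $b,a$ in positions $\lambda(ab),\lambda(ab)+1$. Every member of $\V$ containing $a$ and $b$ is closed, so it contains $C_{ab}$. Both parts of (3) follow.
\end{proof}

%****************************************************************
\end{document}
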